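\documentclass[twocolumn,prl,amsmath,amssymb,aps]{revtex4}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\cov}{{\rm Cov}}
\begin{document}

\title{Nonlinear Kovacs Effect in the Standard Model for Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In linear response, the Kovacs hump of a system with detailed balance is positive and has a single maximum. We prove both properties for the standard two-level model of glasses after an arbitrary monotone cooling, however deep or fast. Positivity holds whenever barriers and asymmetries are independent or positively dependent. If they are independent with log-concave distributions, e.g., the usual flat ones, the hump is a strictly concave function of the linear relaxation function. For slow cooling we derive its limiting shape, height and peak time. Some conditions on the disorder are needed: without them the hump can be negative or oscillating, even for arbitrarily small temperature jumps.
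\end{abstract}

\maketitle

{\it Introduction.} A cooled glass can be transferred to the temperature at which its current energy or volume is the equilibrium one. The observable then leaves this value, passes through a hump and returns \cite{kovacs}. Aquino, Allahverdyan and Nieuwenhuizen \cite{aan} proposed this experiment as a test of the two-level system (TLS) model of glasses \cite{tls}. For one cooling law and three flat disorder distributions they found a positive hump numerically. They attributed its sign to the slower TLSs being further from equilibrium, and concluded that stronger disorder raises both the hump and the matching temperature.

The main general result on the form of the hump is due to Prados and Brey \cite{pb}. For a master equation with detailed balance, and to first order in the two temperature jumps, it is positive and has one maximum. Recent extensions to memory kernels and optimal protocols also rest on linear superposition \cite{degro}, which can fail for larger jumps \cite{lulli}. Nonlinear humps have been calculated for step protocols in domain-growth and trap models \cite{bertin,diez}, the Ising chain \cite{gl} and a three-state system \cite{pg}. None of this covers the situation of Ref.~\cite{aan}, where the temperature falls continuously by a factor of thirty.

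Here we determine the sign and the shape of the hump in the TLS model for every monotone cooling, with no small parameter. The difficulty is that the disorder is two-dimensional. Beyond linear response, TLSs with equal final relaxation times can lie on opposite sides of equilibrium, so the ordering of modes by their rates, on which the linear theory relies, is lost. We replace it by an ordering in both disorder variables. We then solve the slow-cooling limit and show what happens when the conditions on the disorder are dropped.

{\it The standard model} is taken in the thermally activated form used in \cite{aan}. A TLS has asymmetry $\eps>0$ and barrier $V>0$, measured from the upper well. At bath temperature $T=1/\beta$ the occupation $n$ of that well obeys
\begin{gather}
\dot n=-k(\beta)\,[\,n-f(\beta\eps)\,],\qquad f(y)=\frac{1}{e^y+1},
\label{master}\\
k(\beta)=\gamma_0\,e^{-\beta V}(1+e^{-\beta\eps}),
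\label{rate}
\end{gather}
with attempt frequency $\gamma_0$. The TLSs do not interact. We write $\langle\cdots\rangle$ for the average over their distribution $P(\eps,V)$, which is assumed not to be concentrated at one point. The equilibrium energy is $U(T)=\langle\eps f(\eps/T)\rangle$.

Two classes of disorder will appear.

{\it i)} {\it Positively dependent} disorder: for every $V_0$, the conditional probability that $V>V_0$ is a non-decreasing function of $\eps$. This includes all independent distributions, continuous or discrete.

{\it ii)} {\it Log-concave} disorder: $P=p_\eps(\eps)\,p_V(V)$, where each density is supported on an interval and has a concave logarithm there. This subclass includes the flat distributions on $[\eps_{\min},\eps_{\max}]\times[V_{\min},V_{\max}]$ of Ref.~\cite{aan}, as well as exponential and truncated Gaussian ones.

{\it Cooling.} Let the cooling end at $t=0$. We allow any non-decreasing, non-constant function $\beta_t$ on $t<0$ that equals $\beta_0>0$ for $t<-t_c$, when the ensemble is in equilibrium. Jumps and waiting periods are permitted.

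Introduce the reduced time $z=\int_s^0 k(\beta_{t})\,\dd t$, counted backwards from the end of the cooling. Let $b(z;\eps,V)=\beta_s$ be the inverse temperature at that moment. The solution of (\ref{master}) at $t=0$ is
\begin{equation}
n=\int_0^\infty \dd z\,e^{-z}f(b\,\eps).
\label{rep}
\end{equation}
From now on $n$ denotes this value. Since $k\le2\gamma_0$,
\begin{equation}
e^{-2\gamma_0t_c}f(\beta_0\eps)\le n<f(\beta_0\eps).
\label{bounds}
\end{equation}

At every temperature the rate (\ref{rate}) decreases strictly with $\eps$ and with $V$. Raising either of them moves a given $z$ to an earlier moment $s$. Hence
\begin{equation}
b(z;\eps,V)\ \mbox{is non-increasing in $\eps$ and in $V$}.
\label{bmono}
\end{equation}
Moreover, the interval of $z$ on which $b>\beta_0$ becomes strictly shorter, so $b$ decreases strictly on a set of $z$ of positive length.

{\it Temperature shift protocol.} The experiment is that of Ref.~\cite{aan}, with a general cooling.

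{\bf 1.} The ensemble is prepared in equilibrium at $T_0=1/\beta_0$ and cooled as above.

{\bf 2.} The matching temperature $T_f=1/\beta_f$ is defined by
\begin{equation}
U(T_f)=\langle\eps n\rangle .
\label{match}
\end{equation}
As $U$ increases continuously from zero, (\ref{bounds}) shows that $T_f$ exists, is unique and lies below $T_0$.

{\bf 3.} For $t>0$ the bath is held at $T_f$. With $y=\beta_f\eps$ and $\tau=1/k(\beta_f)$, the excess energy per TLS is
\begin{equation}
K(t)=\big\langle\eps\,[\,n-f(y)\,]\,e^{-t/\tau}\big\rangle .
\label{K}
\end{equation}
It vanishes at $t=0$ and for $t\to\infty$.

The amplitude $\eps[n-f(y)]$ is bounded in modulus by $T_0$, but it is not monotone in $\eps$. The key step is to divide it by the equilibrium specific heat $c$ of the same TLS. Define $g$ by
\begin{equation}
\eps\,[\,n-f(y)\,]=T_f\,c(y)\,g,\qquad c(y)=\frac{y^2}{4\cosh^2(y/2)} .
\label{gdef}
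\end{equation}
Using (\ref{rep}) and $-f'(y)=1/[4\cosh^2(y/2)]$ we get
\begin{gather}
g=\int_0^\infty\dd z\,e^{-z}\,G(y,r),\qquad r=b/\beta_f,
\label{grep}\\
G(y,r)=\int_r^1\dd s\,\frac{\cosh^2(y/2)}{\cosh^2(sy/2)} .
\label{G}
\end{gather}
Clearly $G$ decreases strictly with $r$. The logarithmic $y$-derivative of its integrand is $\tanh(y/2)-s\tanh(sy/2)$. This is positive for $s<1$ and negative for $s>1$, where the orientation of the integral is also reversed. So $G$ is non-decreasing in $y$ for {\it every} $r>0$. Together with (\ref{bmono}) and the remark after it, this gives
\begin{equation}
g\ \mbox{increases strictly with $\eps$ and with $V$}.
\label{gmono}
\end{equation}

Let $C=\langle c\rangle$ be the specific heat of the ensemble at $T_f$, and let $\langle X\rangle_c=\langle cX\rangle/C$. Condition (\ref{match}) reads $\langle g\rangle_c=0$. The hump is therefore a covariance in the weighted ensemble:
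\begin{equation}
K(t)=T_fC\,\langle g\,h\rangle_c=T_fC\,\cov_c(g,h),\quad h=e^{-t/\tau}.
\label{cov}
\end{equation}

{\it Sign of the hump.} We show that for positively dependent disorder and any cooling,
\begin{equation}
K(t)>0\qquad\mbox{for all } t>0 .
\label{sign}
\end{equation}
Given (\ref{gmono}), this follows from the classical argument for associated random variables \cite{epw}. A correlation inequality of this kind has also been used to exclude the Mpemba effect in monotone systems \cite{ohga}.

The covariance of two functions $a_1,a_2$ of one random variable $X$ is half the mean of $[a_1(X)-a_1(X')][a_2(X)-a_2(X')]$, with $X'$ an independent copy. For strictly increasing functions it is positive, unless $X$ is constant. Denote by a bar the average over $V$ at given $\eps$. The weight $c$ does not alter this average, and
\begin{equation}
\cov_c(g,h)=\big\langle\,\overline{gh}-\bar g\,\bar h\,\big\rangle_c+\cov_c(\bar g,\bar h).
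\label{total}
\end{equation}
For $t>0$ both $g$ and $h$ increase strictly with $V$, so the first term is non-negative. Both also increase strictly with $\eps$, and by positive dependence so do $\bar g$ and $\bar h$. The second term is thus positive unless $\eps$ is constant. In that case $V$ is not constant and the first term is positive. This proves (\ref{sign}).

Property (\ref{gmono}) also settles how $T_f$ depends on flat disorder. Keep the cooling and the old value of $T_f$ fixed, and raise any one of the four cutoffs. One factor of the weighted product distribution moves stochastically upwards, so $\langle g\rangle_c$ becomes positive. The new ensemble has $\langle\eps n\rangle>U(T_f)$, and its matching temperature is higher. Thus widening the disorder upwards always raises $T_f$, as observed in \cite{aan}, while widening it downwards always lowers $T_f$.

{\it Shape of the hump.} The normalized relaxation of the energy after an infinitesimal temperature jump at $T_f$ is
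\begin{equation}
\phi(t)=\langle e^{-t/\tau}\rangle_c .
\end{equation}
It falls strictly from 1 to 0 and can serve as a clock. We show that for log-concave disorder and any cooling,
\begin{equation}
K\ \mbox{is a strictly concave function of}\ \phi .
\label{concave}
\end{equation}
Since $K$ vanishes at $\phi=0$ and $\phi=1$, it then has exactly one stationary point $t_*>0$, which is its maximum.

We use two known facts. First, integrating a log-concave function of two variables over one of them gives a log-concave function \cite{prekopa}. Second, if the ratio $\rho_2/\rho_1$ of two probability densities on the line is non-decreasing (the values $0$ and $\infty$ being allowed), then each quantile of $\rho_2$ is at least the corresponding quantile of $\rho_1$ \cite{shaked}. A strictly increasing function then has a strictly larger mean under $\rho_2$, unless the densities coincide.

Put $x=\ln(\gamma_0t)$, $v=\beta_fV$ and $w=x-v$, so that
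\begin{equation}
\xi\equiv t/\tau=e^{w}(1+e^{-y}).
\label{xi}
\end{equation}
Differentiating (\ref{cov}) gives
\begin{equation}
R(x)\equiv\frac{1}{T_fC}\frac{\dd K}{\dd\phi}
=\frac{\langle g\,c\,\xi e^{-\xi}\rangle}{\langle c\,\xi e^{-\xi}\rangle}.
\label{R}
\end{equation}
As $\phi$ decreases with $x$, we have to prove that $R$ increases strictly.

Let $p(y)$ and $q(v)$ be the densities of $y$ and $v$. The identity $c(y)(1+e^{-y})=y^2f(y)$ brings the weight in (\ref{R}) to the form $q(v)\,m(y,x-v)$, where
\begin{equation}
m(y,w)=y^2p(y)f(y)\exp\!\big(w-e^{w}-e^{w-y}\big).
\label{m}
\end{equation}
Each factor here is log-concave jointly in $(y,w)$. By the first fact, $M(w)=\int\dd y\,m(y,w)$ is log-concave. Define
\begin{equation}
\tilde g(w,v)=\frac{1}{M(w)}\int\dd y\,m(y,w)\,g(y,v).
\end{equation}
By (\ref{gmono}), $\tilde g$ increases strictly with $v$. For $w'>w$, the ratio $m(y,w')/m(y,w)$ is proportional to $\exp[-(e^{w'}-e^w)e^{-y}]$, which increases strictly with $y$. By the second fact and (\ref{gmono}), $\tilde g$ also increases strictly with $w$.

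Now $R(x)$ is the mean of $\tilde g(x-v,v)$ over the density
\begin{equation}
\rho_x(v)\propto q(v)\,M(x-v).
\end{equation}
What remains is a strict form of Efron's monotonicity theorem \cite{efron}, whose argument we recall. If $v_\alpha(x)$ is the $\alpha$-quantile of $\rho_x$, then
\begin{equation}
R(x)=\int_0^1\dd\alpha\;\tilde g\big(x-v_\alpha(x),\,v_\alpha(x)\big).
\label{quant}
\end{equation}
Take $x'>x$. Log-concavity of $M$ makes $M(x'-v)/M(x-v)$ non-decreasing in $v$, so $v_\alpha(x)$ is non-decreasing in $x$. Next, $x-v_\alpha(x)$ is the $(1-\alpha)$-quantile of $w$, whose density is proportional to $q(x-w)M(w)$. Log-concavity of $q$ shows in the same way that this quantile is non-decreasing. The two arguments of $\tilde g$ in (\ref{quant}) add up to $x$, so at least one of them increases strictly. Hence $R(x')>R(x)$, which proves (\ref{concave}).

{\it Slow cooling.} Consider now the cooling law of Ref.~\cite{aan}, $\dot\beta_t=\omega$, which ends at $\beta_l$. Fix $T_0$ and a log-concave disorder with $p_0\equiv p_\eps(0^+)>0$ and $0<V_{\min}\le V\le V_{\max}<\infty$. Define
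\begin{equation}
V_r=\langle V^2\rangle^{1/2},\qquad L=\ln\frac{\gamma_0}{\omega V_r}.
\end{equation}
Let $\omega\to0$, with $\beta_lV_{\min}-L\to\infty$ so that all TLSs are frozen at the end of the cooling. We show that
\begin{gather}
L\,T_f\to V_r,
\label{Tf}\\
\sup_{t>0}\Big|\frac{K(t)}{U(T_f)}-F\big(T_f\ln\gamma_0t\big)\Big|\to0,
\label{scal}\\
\omega V_r\,t_*\to1,
\label{peak}
\end{gather}
where
\begin{equation}
F(W)=\int_W^\infty\dd V\,p_V(V)\Big(\frac{V^2}{V_r^2}-1\Big).
\label{F}
\end{equation}
Equation (\ref{Tf}) restates the known $L^{-2}$ law for the residual energy \cite{hf}; we derive it because the other two statements need it. Equation (\ref{scal}) describes an equilibration front moving through the barriers, a picture familiar from trap models \cite{bertin}. It locates $\ln t_*$ only to within $o(L)$, whereas (\ref{peak}) does so to within $o(1)$.

Integrating (\ref{rate}) gives
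\begin{equation}
\int_\beta^\infty\frac{k\,\dd\beta'}{\omega}=\kappa\,\frac{V_r}{V}\,e^{L-\beta V},\quad
\kappa=1+\frac{Ve^{-\beta\eps}}{V+\eps},
\label{Z}
\end{equation}
with $1<\kappa<2$. The value $z_l$ of (\ref{Z}) at $\beta_l$ tends to zero uniformly in $\eps$ and $V$, while its value at $\beta_0$ is of order $e^L$. The range $z>L$ in (\ref{rep}) and (\ref{grep}) contributes at most $T_0e^{-L}$ to $\eps n$, $K$ and $t\dot K$. This is negligible against any power of $L$, and we drop it. For $z\le L$ and large $L$,
\begin{equation}
bV=L+\ln\frac{\kappa V_r}{(z+z_l)V}\ \ge\ \frac L2 ,
\label{b}
\end{equation}
with $\kappa$ evaluated at $b$.

For fixed $z$, Eq.~(\ref{b}) gives $b/L\to1/V$. Substitute $\eps=u/L$ in (\ref{rep}). Dominated convergence, with a majorant proportional to $u\,e^{-u/(2V_{\max})}e^{-z}$, yields
\begin{equation}
L^2\!\int\dd\eps\,p_\eps\,\eps n\to p_0\!\int_0^\infty\!\dd u\,u f\Big(\frac uV\Big)=\frac{\pi^2p_0V^2}{12},
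\label{res}
\end{equation}
and the left side is bounded uniformly in $V$. Likewise $U(T)/T^2\to\pi^2p_0/12$ for $T\to0$. Averaging (\ref{res}) over $V$ and using (\ref{match}) proves (\ref{Tf}).

Next put $W=T_f\ln\gamma_0t$, and let $\Theta$ be the step function. From (\ref{xi}),
\begin{equation}
|e^{-t/\tau}-\Theta(V-W)|\le2e^{-|V-W|/T_f}.
\end{equation}
As $p_V$ is bounded, replacing $e^{-t/\tau}$ by the step in (\ref{K}) changes $K/U(T_f)$ by $O(T_f)$, uniformly in $t$. Then (\ref{res}) and (\ref{Tf}) give (\ref{scal}).

For the peak time set $t=\lambda/(\omega V_r)$ with fixed $\lambda>0$, i.e., $x=L+\ln\lambda$. We have
\begin{equation}
-t\dot K=T_f^3\!\int\!\dd y\,\dd w\,\dd z\;p_\eps\,p_V\,c\,G\,\xi e^{-\xi-z},
\label{slope}
\end{equation}
where the densities are taken at $\eps=T_fy$ and $V=T_f(x-w)$. By (\ref{b}), the argument $r=bV/v$ of $G$ satisfies
\begin{equation}
v\,(1-r)=\ln\frac{\lambda\,(z+z_l)\,V}{\kappa\,e^{w}\,V_r}.
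\label{r}
\end{equation}
At fixed $(y,w,z)$ we find in turn $v/L\to1$, $V\to V_r$, $r\to1$ and $\kappa\to1+e^{-y}$. Hence $LG\to\ln(\lambda z/\xi)$.

On the support of $p_V$ the ratio $v/L$ stays between two positive constants. By (\ref{b}), $r$ is then bounded below by some $r_1\in(0,1)$, and (\ref{G}) and (\ref{r}) give
\begin{equation}
L\,c\,|G|\le{\rm const}\times y^2e^{-r_1y}\,(1+|w|+|\ln z|).
\end{equation}
Also $\xi e^{-\xi}\le2\exp(w-e^w)$, and $p_V$ is continuous and positive at the interior point $V_r$. So dominated convergence applies to (\ref{slope}). Since $\xi\,\dd w=\dd\xi$, the variables $z$ and $\xi$ carry the same exponential weight, and the terms $\ln z$ and $\ln\xi$ cancel. With $\int_0^\infty c\,\dd y=\pi^2/6$ we obtain
\begin{equation}
\frac{L}{T_f^3}\;t\dot K\to-\frac{\pi^2}{6}\,p_0\,p_V(V_r)\ln\lambda .
\end{equation}
For small enough $\omega$ the hump is thus rising at any fixed $\lambda<1$ and falling at any fixed $\lambda>1$. By (\ref{concave}) its maximum is unique, which proves (\ref{peak}).

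For flat disorder with $\eps_{\min}=0$ the limiting hump is a cubic in $\ln t$:
\begin{equation}
F=\frac{(V_{\max}-W)(W-V_{\min})(W+V_{\min}+V_{\max})}{V_{\max}^3-V_{\min}^3}
\label{cubic}
\end{equation}
between the cutoffs, and zero outside. Its height is
\begin{equation}
K(t_*)\simeq\frac{\pi^2V_r^2}{12\,\eps_{\max}L^2}\,F(V_r).
\label{height}
\end{equation}
In terms of $a=V_{\min}/(V_{\max}-V_{\min})$ and $s=(W-V_{\min})/(V_{\max}-V_{\min})$, Eq.~(\ref{cubic}) reads $F=s(1-s)(1+s+3a)/(1+3a+3a^2)$. This decreases with $a$. So the relative height $F(V_r)=\max F$ grows with $V_{\max}/V_{\min}$, towards the universal value $2/(3\sqrt3)\approx0.385$.

By (\ref{height}), raising $V_{\max}$ raises the hump, in agreement with \cite{aan}. Raising $\eps_{\max}$, however, {\it lowers} it once the cooling is slow enough, because the added TLSs are thermally inactive. The growth of the hump with disorder is therefore not general.

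For the parameters of Ref.~\cite{aan}, $\gamma_0=10^{12}\,{\rm s}^{-1}$, $\omega=10^{-3}\,({\rm K\,s})^{-1}$ and $V_{\min}=100\,$K, the leading term $V_r/L$ is $9.1\,$K for $V_{\max}=400\,$K and $17.4\,$K for $V_{\max}=800\,$K. The values of $T_f$ reported there are $8.8\,$K in the first case, and $15.3\,$K and $16.6\,$K (for $\eps_{\max}=50\,$K and $100\,$K) in the second.

{\it Other disorder.} Three constructions show that the assumptions behind (\ref{sign}) and (\ref{concave}) cannot simply be dropped. They concern the form of $K$; its amplitude may be very small.

{\it i) Every cooling can produce a negative hump.} Mix two species with equal weights and $V_1>V_2+T_0\ln2$. Then $\tau_1>\tau_2$ at any $T_f<T_0$. Define their fictive temperatures $T_j$ by $n_j=f(\eps_j/T_j)$. By (\ref{bounds}), $T_1<T_0$, while $T_2\to T_0$ as $\eps_2\to\infty$. For large $\eps_2$, condition (\ref{match}) thus gives $T_1<T_f<T_2$. Then $K$ is a positive multiple of $e^{-t/\tau_2}-e^{-t/\tau_1}<0$. Here the slower species is the colder one, so the argument given for two-species mixtures in \cite{aan} does not hold in general.

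{\it ii) Correlated disorder can produce any sum of exponentials.} Fix $\beta_0<\beta_f<\beta_l$, as close together as desired. Take any finite sum $\sum_ja_je^{-k_jt}$ with $a_j\ne0$, $\sum_ja_j=0$ and $0<k_j\le\gamma_0$. Let the cooling be a quench to $\beta_l$ of duration $t_c$. Give species $j$ the barrier
\begin{equation}
V_j=T_f\ln\big[\gamma_0(1+e^{-\beta_f\eps_j})/k_j\big]>0,
\end{equation}
so that its rate at $T_f$ is $k_j$. For the species with $a_j<0$ take $\eps_j=T_f$, and fix $t_c$ so long that all of them have $n_j<f(\beta_f\eps_j)$. For those with $a_j>0$ take $\eps_j$ so large that $n_j>f(\beta_f\eps_j)$, which is possible by (\ref{bounds}). The weights
\begin{equation}
P_j\propto\frac{a_j}{\eps_j[\,n_j-f(\beta_f\eps_j)\,]}
\end{equation}
are positive. With them (\ref{match}) holds, and $K$ is a positive multiple of the prescribed sum. It can therefore change sign any number of times. Thus the theorem of Ref.~\cite{pb} does not extend to any range of finite jumps that is independent of the system.

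{\it iii) Independence alone does not ensure a single maximum.} Fix $\beta_0<\beta_f$ and $\eps_1<\eps_2$, and put $B_j=1+e^{-\beta_f\eps_j}$, so that $B_1>B_2$. Take barriers $V_1<V_2<V_3$ for which $\gamma_0e^{-\beta_fV}$ equals $1+\eta$, $1$ and $\delta$ in a suitable time unit. Quench to $\beta_l$ for a time $t_c=\gamma_0^{-1}e^{\beta_l(V_1+V_2)/2}$. As $\beta_l\to\infty$, the amplitudes in (\ref{K}) tend to $-A_j^-$ at $V_1$ and to $A_j^+$ at $V_2$, where
\begin{equation}
A_j^-=\eps_jf(\beta_f\eps_j),\quad A_j^+=\eps_jf(\beta_0\eps_j)-A_j^->0 .
\end{equation}
Give $V_1$ and $V_2$ the relative weights $Q$ and $1$, with $Q$ so large that the numbers $\theta_j=B_j^{-1}\ln(QA_j^-/A_j^+)$ obey $0<\theta_1<\theta_2$. Let $\theta_m$ be their midpoint, and give $\eps_j$ the relative weight $e^{B_j\theta_m/\eta}$. At $t=\theta/\eta$ the first two barriers contribute to $\dot K$ a positive multiple of
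\begin{equation}
\sum_{j=1,2}B_je^{B_j(\theta_m-\theta)/\eta}\big[(1+\eta)QA_j^-e^{-B_j\theta}-A_j^+\big].
\end{equation}
Pick one value of $\theta>0$ in each of the four intervals separated by $\theta_1,\theta_m,\theta_2$. For small $\eta$ the term $j=1$ dominates at the first two points and $j=2$ at the last two. The signs are $+,-,+,-$.

Fix such an $\eta$, and then a finite $\beta_l$ large enough to preserve these signs. We may also assume that the amplitudes at $V_2$ are positive and that the total amplitude at $V_1$ and $V_2$ is negative, because $QA_j^->A_j^+$. By (\ref{gmono}) the amplitudes at $V_3$ are positive, so a positive weight for $V_3$ enforces (\ref{match}). This barrier adds only $O(\delta)$ to $\dot K$. For small $\delta$ the hump, though positive by (\ref{sign}), has at least two maxima.

{\it In conclusion}, the positive, single-peaked Kovacs hump is an exact property of the activated TLS model with log-concave disorder, arbitrarily far from linear response. Its origin is the monotonicity (\ref{gmono}) of the excess energy per unit specific heat. Detailed balance alone does not suffice. The proofs use the rates (\ref{rate}) and do not address tunneling or interactions between TLSs.

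The results sharpen the experimental test proposed in \cite{aan}, since they require no fit of the disorder. {\it i)} A negative hump after any monotone cooling excludes all independent distributions of $\eps$ and $V$. {\it ii)} A plot of $K$ against the separately measured $\phi$ that is not concave excludes all log-concave ones. {\it iii)} For slow cooling, (\ref{Tf}) and (\ref{peak}) combine into $\omega T_f\,t_*\ln(\gamma_0t_*)\to1$, which contains no parameter of the disorder.

\end{document}
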